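\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\No}{\mathbf{No}}
\newcommand{\Oz}{\mathbf{Oz}}
\newcommand{\Mo}{\mathbf{Mo}}
\newcommand{\IOpen}{\mathsf{IOpen}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\pin}{{>,\succ}}

\title{A computable nonstandard model of open induction\\
with hyperexponentials}
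\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a computable nonstandard model of open induction in the language
of ordered rings extended by $2^x$ and by all higher functions of the Ackermann
hierarchy. In particular, Tennenbaum's theorem fails for open induction with
$2^x$. We also show that, at each finite level of the hierarchy, the induction
scheme reduces to ordinary open induction and finitely many axioms.
\end{abstract}

\section{Introduction}

Open induction is the theory $\IOpen$ of discretely ordered rings in which
induction holds for all quantifier-free formulas with parameters.
Shepherdson~\cite{She64} proved that its models are the integer parts of real
closed fields. He deduced that the expressions
\[ c_1x^{q_1}+\cdots+c_nx^{q_n}+m, \]
with $x$ infinite, $c_i$ real algebraic, $q_i\in\QQ^{>}$ and $m\in\ZZ$, form a
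model. This model is nonstandard, and yet its ordering and its operations are
computable.

Let us add function symbols $A_0,A_1,\ldots$ to the language, subject to the
equations
\begin{equation}\label{eq-rec}
 A_k(0)=1,\qquad A_0(x+1)=2A_0(x),\qquad A_{k+1}(x+1)=A_k(A_{k+1}(x))
\end{equation}
for $x\geqslant0$, and $A_k(x)=0$ for $x<0$. On the natural numbers, $A_0(x)$
is $2^x$, the number $A_1(x)$ is a tower of $x$ twos, and every primitive
recursive function is eventually dominated by some $A_k$. We write $\IOpen(A)$
for the theory of discretely ordered rings with these equations and the scheme
\[ \bigl(\varphi(0)\wedge\forall x\geqslant0\,
 (\varphi(x)\rightarrow\varphi(x+1))\bigr)
 \rightarrow\forall x\geqslant0\ \varphi(x), \]
where $\varphi$ is any quantifier-free formula of the extended language,
possibly with parameters. The theories $\IOpen(A_0,\ldots,A_k)$ are defined in
the same way, and $\IOpen(2^x)$ stands for $\IOpen(A_0)$.

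Our first aim is to show that $\IOpen(A)$ has a computable nonstandard model.
Our second aim, on which the first one depends, is to replace the induction
scheme by a short list of algebraic axioms.

\subsection{Motivation and background}

By Tennenbaum's theorem~\cite{Ten59}, Peano arithmetic has no computable
nonstandard model. The same holds for bounded induction~\cite{McA82}, and even
for bounded existential induction~\cite{Wil85}. On the other side of the
boundary lie Shepherdson's model and the computable nonstandard model of normal
open induction due to Berarducci and Otero~\cite{BO96}. Between these results
lies the question of how much can be added to the \emph{language} of open
induction before Tennenbaum's phenomenon sets in.

Exponentiation is the first function that one would like to add. Open induction
with exponentiation has been studied through integer parts of exponential
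fields by Ressayre~\cite{Res93}, Boughattas~\cite{Bou00}, Boughattas and
Ressayre~\cite{BR08}, Kovalyov~\cite{Kov23} and Je\v{r}\'abek~\cite{Jer24}.
This approach yields nonstandard models of $\IOpen(2^x)$ and independence
results. Whether $\IOpen(2^x)$ has a \emph{computable} nonstandard model is
asked in~\cite{Kov23}, and we know of no earlier answer.

There is a clear obstacle to imitating Shepherdson's construction. Its natural
analogue is an integer part of a field of transseries. The coefficients of
these series include the real numbers that can be built with $\exp$ and $\log$,
and the known procedures for deciding equality between such numbers rely on
Schanuel's conjecture~\cite{MW96}. For $A_1,A_2,\ldots$, one would moreover
have to choose real interpolations of these functions and control their values.

We avoid these difficulties by means of an idea from the work of Bagayoko and
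van der Hoeven on surreal hyperexponentials~\cite{BvdH23}, which builds on
their work with Kaplan~\cite{BvdHK21}. There, a hyperlogarithm is first defined
on a \emph{skeleton} of atomic monomials, which represent the classes of a
convex partition. Its other values are recovered afterwards from Taylor series.
Now the hyperexponential of an omnific integer is always an atomic monomial, so
the integers only see the skeleton. We will show that the skeleton already
accounts for all of open induction. No Taylor series of a transcendental
function is needed, and all coefficients can remain algebraic.

Two further ideas come from elsewhere. Semenov~\cite{Sem83} exploited the wide
gaps between the values of a fast function on the integers in his extensions of
Presburger arithmetic. Van den Dries, Macintyre and Marker~\cite{DMM94}
analyzed an element over an exponential field by repeatedly subtracting an
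element of the field and taking a logarithm. We continue their process through
the ordinals below $\omega^\omega$.

\subsection{Overview and summary of the results}

Section~\ref{sec-basic} collects the facts that we use about ordered fields and
surreal numbers. In section~\ref{sec-skel}, we introduce \emph{integral
skeletons}. These are models of $\IOpen$ with functions $A_k$ that satisfy
functional equations, increase, grow, and have integer-valued inverses. The
omnific integers provide an example.

The next two sections deal with the extension of isomorphisms. In
section~\ref{sec-ladder}, we adjoin an element to a field together with all its
iterated hyperlogarithms. In section~\ref{sec-frame}, we adjoin values of the
functions $A_k$. We apply these tools twice. In section~\ref{sec-ind}, they show
that the quantifier-free type of an integer is determined by its cut.

\begin{theorem}\label{th-axioms}
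The models of $\IOpen(A)$ are exactly the integral skeletons. In such a model,
every quantifier-free formula in one variable, with parameters, defines a
finite union of intervals whose endpoints are in the model or are $\pm\infty$.
The same holds for each theory $\IOpen(A_0,\ldots,A_k)$, with the axioms
restricted to its language.
\end{theorem}

In section~\ref{sec-comp}, the same tools show that a countable ring of omnific
integers is determined by a computably enumerable set of axioms. This gives our
main result.

\begin{theorem}\label{th-main}
The theory $\IOpen(A)$ has a nonstandard model with domain $\NN$ in which the
ordering, the ring operations and the map $(k,x)\mapsto A_k(x)$ are computable.
In particular, $\IOpen(2^x)$ has a computable nonstandard model.
\end{theorem}

Both theorems are unconditional. Section~\ref{sec-cons} lists some
consequences. We do not settle the analogous question for the binary power
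function $x^y$; see Remark~\ref{rem-power}.

\section{Basic notions}\label{sec-basic}

\subsection{Ordered fields}\label{sub-fields}

Let $K$ be a real closed field. We write $f\preccurlyeq g$ if
$|f|\leqslant n|g|$ for some $n\in\NN$. We write $f\asymp g$ if
$f\preccurlyeq g\preccurlyeq f$, and $f\prec g$ if $g\not\preccurlyeq f$. Let
$\cO$ be the ring of \emph{finite} elements $f\preccurlyeq1$, and put
\[ f\equiv g\quad:\Longleftrightarrow\quad f-g\in\cO. \]
Isomorphisms of ordered fields preserve all these relations. For
$X\subseteq K$, the sets of positive and of positive infinite elements of $X$
are denoted by $X^{>}$ and $X^{\pin}$. The real closure in $K$ of a subfield
$H$ is denoted by $H^{\rc}$.

Let $\sigma:H\to H'$ be an isomorphism between real closed subfields of $K$
and $K'$. We say that $z\in K\setminus H$ and $z'\in K'\setminus H'$
\emph{correspond} if $h<z\Leftrightarrow\sigma h<z'$ for all $h\in H$. Then
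$\sigma$ extends to an isomorphism of ordered fields $H(z)\to H'(z')$ with
$z\mapsto z'$.

For a family $(t_i)$ in $K^{>}$ and a finitely supported family $q=(q_i)$ of
rational numbers, we write $t^q=\prod_it_i^{q_i}$. The $t_i$ are
\emph{independent over $H$} if $ht^q\not\asymp1$ for all $h\in H^{>}$ and
$q\neq0$. In that case, the nonzero terms of a finite sum $\sum_qh_qt^q$ with
$h_q\in H$ have pairwise distinct magnitudes. The sum therefore has the sign
and the magnitude of its largest term. We also recall that every positive
element of a real closure is $\asymp$ to a rational power of a positive element
of the original field.

\subsection{Integer parts}

An \emph{integer part} of $K$ is a subring $N$ with least positive element $1$,
such that each $f\in K$ satisfies
$\lfloor f\rfloor\leqslant f<\lfloor f\rfloor+1$ for some
$\lfloor f\rfloor\in N$. Note that $N\cap\cO=\ZZ$.

\begin{proposition}[\cite{She64}]\label{prop-shep}
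Every integer part of a real closed field is a model of $\IOpen$. Every model
of $\IOpen$ is an integer part of the real closure of its fraction field.
\end{proposition}

\subsection{Surreal numbers}

We refer to~\cite{Con76,Gon86} for the following facts. The real closed field
$\No$ of surreal numbers is the field $\RR[[\Mo]]$ of well-based series over its
group $\Mo$ of monomials. For every divisible subgroup $\Delta$ of $\Mo$, the
subfield $\RR[[\Delta]]$ is real closed. A number is \emph{purely infinite} if
all monomials in its support are infinite. The \emph{omnific integers} are the
numbers $\varphi+n$ with $\varphi$ purely infinite and $n\in\ZZ$. They form an
integer part $\Oz$ of $\No$. The exponential is an increasing isomorphism
$(\No,+)\to(\No^{>},\cdot)$ that maps the purely infinite numbers onto $\Mo$.
It satisfies $\exp a\succ a$ for $a\in\No^{\pin}$.

We need only the following part of~\cite{BvdH23}. It is contained in
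Theorem~1.1 and Propositions~6.6, 6.15 and~6.20 of that paper, since a number
without infinitesimal terms is truncated at every strength.

\begin{proposition}[\cite{BvdH23}]\label{prop-hyp}
Put $E_1=\exp$. For each integer $k\geqslant1$, there is an increasing
bijection $E_{\omega^k}$ of $\No^{\pin}$, with inverse $L_{\omega^k}$, such
that:
\begin{enumerate}[\rm a)]
\item $E_{\omega^k}(a+1)=E_{\omega^{k-1}}(E_{\omega^k}a)$ for all
$a\in\No^{\pin}$;
\item if $a\in\Oz^{\pin}$, then $E_{\omega^k}a$ is a monomial and
$a<\log E_{\omega^k}a$;
\item $L_{\omega^k}\omega$ is a monomial.
\end{enumerate}
\end{proposition}

\section{Integral skeletons}\label{sec-skel}

\subsection{The axioms}

\begin{definition}\label{def-skel}
An \emph{integral skeleton} is a model $N$ of $\IOpen$ with functions
$A_k:N\to N$ that vanish on negative elements and satisfy the following axioms,
for all $k\in\NN$ and $x,y\geqslant0$.
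\begin{description}
\item[FE] \emph{Functional equations:} the equations~(\ref{eq-rec}), and
$A_0(x+y)=A_0(x)A_0(y)$.
\item[M] \emph{Monotonicity:} if $x<y$, then $A_k(x)<A_k(y)$.
\item[G] \emph{Growth:} $A_k(x)\geqslant2x$.
\item[L] \emph{Hyperlogarithms:} if $y\geqslant1$, then
$A_k(z)\leqslant y<A_k(z+1)$ for some $z\geqslant0$.
\end{description}
\end{definition}

\begin{lemma}\label{lem-easy}
Every model of $\IOpen(A)$ is an integral skeleton.
\end{lemma}

\begin{proof}
We prove $A_k(x)\geqslant\max(1,2x)$ and $A_k(x+1)\geqslant2A_k(x)$ for
$x\geqslant0$, by induction on $k$. The second inequality is part
of~(\ref{eq-rec}) if $k=0$. For $k>0$, it follows from~(\ref{eq-rec}) and the
first inequality for $k-1$. The first inequality follows from the second one by
open induction on $x$. Open induction on $y$ now gives \textbf{M} and the
identity in \textbf{FE}. For \textbf{L}, apply open induction to the formula
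$A_k(z)\leqslant y$, which holds for $z=0$ and fails for $z=y$.
\end{proof}

\subsection{Hyperlogarithms and their convex partitions}

Let $N$ be an integral skeleton that is an integer part of a real closed
field~$K$. For $f\in K$ with $f\geqslant1$, let $\Lambda_kf$ be the unique
element of $N$ with
\[ A_k(\Lambda_kf)\leqslant f<A_k(\Lambda_kf+1). \]
The map $\Lambda_k$ is non-decreasing, and $\Lambda_kA_k(x)=x$ for
$x\geqslant0$. Since $A_k$ maps $\NN$ into $\NN$, the map $\Lambda_k$ sends
$K^{\pin}$ onto $N^{\pin}$.

By \textbf{FE} and \textbf{M}, the restriction of $A_0$ to $N^{\geqslant0}$
extends to an increasing group morphism $N\to K^{>}$, which we denote by
$x\mapsto2^x$. We extend $\Lambda_0$ to $K^{>}$ by requiring
$2^{\Lambda_0f}\leqslant f<2^{\Lambda_0f+1}$. For $f,g\in K^{\pin}$, we put
\[ f\approx_kg\quad:\Longleftrightarrow\quad\Lambda_kf\equiv\Lambda_kg. \]
The classes of this equivalence relation are convex. For $k\geqslant1$, they
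play the role of the orbits of the function group
$\mathcal{E}^{\ast}_{\omega^k}$ in~\cite{BvdH23}.

\begin{lemma}\label{lem-log}
\begin{enumerate}[\rm a)]
\item For $f,g\in K^{>}$ and $q\in\QQ$, we have
$\Lambda_0(fg)\equiv\Lambda_0f+\Lambda_0g$ and
$\Lambda_0(f^q)\equiv q\Lambda_0f$. Moreover, $f\asymp g$ if and only if
$\Lambda_0f\equiv\Lambda_0g$.
\item For $f\in K^{\pin}$, we have $\Lambda_{k+1}\Lambda_kf=\Lambda_{k+1}f-1$.
\item If $f\approx_kg$, then $f\approx_{k+1}g$. Moreover,
$\Lambda_jf\approx_kf$ for $f\in K^{\pin}$ and $j<k$.
\item If $f\approx_kg$, then $\Lambda_kf\prec g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) holds because $f\asymp2^{\Lambda_0f}$, and $2^x\asymp1$ exactly when
$x\in\ZZ$. For b), put $x=\Lambda_{k+1}f$. Then
$A_k(A_{k+1}(x-1))\leqslant f<A_k(A_{k+1}(x))$, so
$A_{k+1}(x-1)\leqslant\Lambda_kf<A_{k+1}(x)$.

For c), assume that $f\leqslant g$, and put $x=\Lambda_kf$ and
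$x'=\Lambda_kg$. As $x$ is infinite and $x\equiv x'$, we have
$x\leqslant x'\leqslant2x\leqslant A_k(x)$. By b), we have
$\Lambda_{k+1}A_k(x)=\Lambda_{k+1}x+1$, so
$\Lambda_{k+1}x\equiv\Lambda_{k+1}x'$. Using b) again, we get
$f\approx_{k+1}g$. The second assertion follows, since
$\Lambda_jf\approx_{j+1}f$ by b).

For d), put $x=\Lambda_kf\equiv\Lambda_kg$. Axiom \textbf{G} gives
$\Lambda_kx\leqslant x/2$, so $\Lambda_kg-\Lambda_kx$ is positive infinite.
Hence $x<g$ and $x\not\approx_kg$. By a) and c), this implies $x\prec g$.
\end{proof}

\subsection{The omnific integers}

On $\ZZ\subseteq\Oz$, we give the $A_k$ their usual values, and we let them
vanish on all negative elements. For $x=\varphi+n\in\Oz^{\pin}$ with $\varphi$
purely infinite, we define
\begin{equation}\label{eq-Oz}
 A_0(x)=2^n\exp\varphi,\qquad A_k(x)=E_{\omega^k}x\quad(k\geqslant1).
\end{equation}
These numbers are real multiples of infinite monomials, so they lie in $\Oz$.

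\begin{proposition}\label{prop-Oz}
With these functions, $\Oz$ is an integral skeleton, and
$\omega\in A_k(\Oz^{\pin})$ for all $k$.
\end{proposition}

\begin{proof}
The ring $\Oz$ satisfies $\IOpen$ by Proposition~\ref{prop-shep}. The axioms
\textbf{FE}, \textbf{M} and \textbf{G} for $A_0$ follow from the properties of
$\exp$. A positive infinite number $y$ is $\asymp$ to a monomial $\exp\varphi$,
so $2^n\leqslant y/\exp\varphi<2^{n+1}$ for some $n\in\ZZ$. This gives
\textbf{L} for $A_0$.

Let $k\geqslant1$. Since $A_0$ coincides with $\exp$ on infinite monomials,
\textbf{FE} follows from parts a) and b) of Proposition~\ref{prop-hyp}. Axiom
\textbf{M} is clear, and \textbf{G} follows from part~b). In \textbf{L}, take
$z=\lfloor L_{\omega^k}y\rfloor$ when $y$ is infinite. Finally,
$\omega=A_k(L_{\omega^k}\omega)$ by part~c), and $\omega=A_0(\log\omega)$.
\end{proof}

\section{Hyperlogarithmic extensions}\label{sec-ladder}

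In this section and the next one, $N$ and $N'$ are integral skeletons that are
integer parts of real closed fields $K$ and $K'$.

\subsection{Logarithmic subfields}

A real closed subfield $H$ of $K$ is \emph{logarithmic} if
$\Lambda_kh\in H+\cO$ for all $h\in H^{\pin}$ and $k\in\NN$. An isomorphism
$\sigma$ from such a field onto a subfield $H'$ of $K'$ is \emph{compatible} if
\[ \Lambda_kh\equiv u\quad\Longrightarrow\quad\Lambda_k\sigma h\equiv\sigma u
 \qquad(h\in H^{\pin},\ u\in H,\ k\in\NN). \]
Then $H'$ is logarithmic and $\sigma^{-1}$ is compatible. By
Lemma~\ref{lem-log}\,a), both conditions extend to all $h\in H^{>}$ when $k=0$.

Let $H$ be logarithmic. We say that $f\in K^{\pin}$ is \emph{$k$-new} over $H$
if no element of $H^{\pin}$ is $\approx_kf$. Such an element is $j$-new for all
$j\leqslant k$, and it does not lie in $H+\cO$.

An element $y\in K\setminus(H+\cO)$ is \emph{ramified} over $H$ if $t=|y-a|$
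is $0$-new for some $a\in H$. In that case,
\begin{equation}\label{eq-dist}
 |y-b|\asymp\max(t,|a-b|)\succcurlyeq t\qquad\text{for all }b\in H.
\end{equation}
If $y$ is unramified, then every element of $H(y)$ is $\asymp$ to an element
of~$H$. Indeed, each polynomial over $H$ is a product of a constant and of
factors of the form $Y-a$ or $(Y-a)^2+b^2$.

\subsection{Ladders}

\begin{definition}\label{def-ladder}
A \emph{ladder} over $H$ consists of ordinals
$\rho\leqslant\delta\leqslant\rho+1$, a family $(y_\gamma)_{\gamma<\delta}$ in
$K\setminus(H+\cO)$ and a family $(a_\gamma)_{\gamma<\rho}$ in $H$, with the
following properties. We put $t_\gamma=|y_\gamma-a_\gamma|$ for $\gamma<\rho$.
\begin{description}
\item[L1] Each $t_\gamma$ is $0$-new. If $\delta=\rho+1$, then $y_\rho$ is
unramified.
\item[L2] We have $y_\lambda\prec t_\gamma$ whenever $\gamma<\lambda<\delta$.
\item[L3] For $\gamma<\rho$ and $k\in\NN$, we are given
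$w_{\gamma,k}\in H\cup\{y_\lambda:\lambda<\delta\}$ with
$\Lambda_kt_\gamma\equiv w_{\gamma,k}$.
\item[L4] Either $w_{\gamma,0}=y_{\gamma+1}$ for all $\gamma<\rho$, or
$\delta=\rho=1$ and $w_{0,0}\in H$.
\end{description}
Let $\sigma:H\to H'$ be compatible. A ladder over $H'$, written with primes,
\emph{matches} this one if it has the same $\rho$ and $\delta$, each $y'_\gamma$
corresponds to $y_\gamma$, we have $a'_\gamma=\sigma a_\gamma$, and
$w'_{\gamma,k}$ is $\sigma w_{\gamma,k}$ or $y'_\lambda$ according as
$w_{\gamma,k}\in H$ or $w_{\gamma,k}=y_\lambda$.
\end{definition}

\begin{proposition}\label{prop-ladder}
Consider a ladder over $H$, and let $H_1=H(y_\gamma:\gamma<\delta)^{\rc}$.
\begin{enumerate}[\rm a)]
\item Let $u=h+\sum_\gamma q_\gamma y_\gamma$ be a finite sum with $h\in H$ and
rational $q_\gamma$, not all zero. Let $\gamma$ be least with $q_\gamma\neq0$.
Then $u$ is infinite and has the sign of $h+q_\gamma y_\gamma$. It is $\asymp$
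to an element of $H$ or to $t_\gamma$.
\item The $t_\gamma$ are independent over $H$, and each $f\in H_1^{>}$ is
$\asymp$ to a product $ht^q$ with $h\in H^{>}$.
\item Each $f\in H_1^{\pin}$ satisfies $\Lambda_0f\asymp v$, where
$v\in H^{\pin}$ or $v$ is one of the $t_\gamma$. In particular, $f\succ v$ and
$f\approx_kv$ for all $k\geqslant1$.
\item The field $H_1$ is logarithmic. Given a compatible $\sigma:H\to H'$ and
a matching ladder over $H'$, the map $\sigma$ extends to a compatible
isomorphism $\sigma_1$ on $H_1$ with $\sigma_1y_\gamma=y'_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) The element $h+q_\gamma y_\gamma$ is infinite because
$y_\gamma\notin H+\cO$. If $\gamma=\rho$, then it equals $u$ and is $\asymp$ to
an element of $H$. If $\gamma<\rho$, then by~(\ref{eq-dist}) it is
$\succcurlyeq t_\gamma$, and it is $\asymp$ to $t_\gamma$ or to an element of
$H$. The remaining terms of $u$ are $\prec t_\gamma$ by \textbf{L2}.

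b) Let $h\in H^{>}$, and choose $h_0\in H$ with $\Lambda_0h\equiv h_0$. Then
\begin{equation}\label{eq-logprod}
 \Lambda_0(ht^q)\equiv u:=h_0+\sum_\gamma q_\gamma w_{\gamma,0}.
\end{equation}
Suppose that $q\neq0$. In the first case of \textbf{L4}, the element $u$ is
infinite by a). So $ht^q\succ1$ or $ht^q\prec1$, according to the sign of $u$.
In the second case, $ht^q\not\asymp1$ because $t_0$ is $0$-new. This proves
independence.

Put $H_0=H(y_\rho)$ if $\delta>\rho$, and $H_0=H$ otherwise. Every element of
$H_0$ is $\asymp$ to an element of $H$. Hence a nonzero polynomial in the
$t_\gamma$ over $H_0$ has the sign and the magnitude of its unique largest
term. As $H_1=H_0(t_\gamma:\gamma<\rho)^{\rc}$, the second assertion follows.

c) By b) and~(\ref{eq-logprod}), we have $\Lambda_0f\equiv u$, where $u$ is
positive infinite and either lies in $H$ or is a sum as in a). This provides
$v$. The last assertion follows from Lemma~\ref{lem-log}.

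d) The field $H_1$ is logarithmic by~(\ref{eq-logprod}), c) and \textbf{L3}.
Now consider a matching ladder. First extend $\sigma$ to $H_0$, with
$y_\rho\mapsto y'_\rho$ if $\delta>\rho$. We claim that
\[ ht^q\succ1\quad\Longleftrightarrow\quad\sigma(h)\,(t')^q\succ1
 \qquad(h\in H^{>},\ q\neq0). \]
By compatibility, (\ref{eq-logprod}) holds on the primed side with $\sigma h_0$
in place of $h_0$. In the first case of \textbf{L4}, part a) shows that the
sign of $u$ can be read from the cut over $H$ of a single $y_\lambda$, and the
claim follows. In the second case, it holds because $t_0$ and $t'_0$
correspond.

Thus a polynomial in the $t_\gamma$ over $H_0$ and its image in the
$t'_\gamma$ have their largest terms in the same place, so they have the same
sign. We obtain an isomorphism of ordered fields with
$t_\gamma\mapsto t'_\gamma$. It sends $y_\gamma$ to $y'_\gamma$ and extends to
an isomorphism $\sigma_1$ between the real closures.

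Let $f\in H_1^{\pin}$, and take $u$ and $v$ as in the proof of c). The primed
version of~(\ref{eq-logprod}) gives $\Lambda_0\sigma_1f\equiv\sigma_1u$. This
is compatibility for $k=0$. It also gives
$\Lambda_0\sigma_1f\asymp\sigma_1v$. For $k\geqslant1$, we therefore have
$\Lambda_kf\equiv\Lambda_kv$ and
$\Lambda_k\sigma_1f\equiv\Lambda_k\sigma_1v$. It remains to check compatibility
at $v$. This follows from the compatibility of $\sigma$ if $v\in H$, and from
the matching of the $w_{\gamma,k}$ if $v=t_\gamma$.
\end{proof}

\subsection{Hyperlogarithms of hyperexponentials}

We write $\omega^j\mid\gamma$ if all exponents in the Cantor normal form of the
ordinal $\gamma$ are $\geqslant j$. This includes the case $\gamma=0$. Put
$I_j=A_j(N^{\pin})$ for $j\in\NN$, and $I_\omega=\bigcap_jI_j$. Given
$k\leqslant\omega$, an element $z\in I_k$ and an ordinal
$\gamma=\omega^mn_m+\cdots+\omega n_1+n_0<\omega^k$, we define
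\[ z_\gamma=\Lambda_0^{n_0}\Lambda_1^{n_1}\cdots\Lambda_m^{n_m}z\in N^{\pin}, \]
where powers denote iteration. The next lemma says that $z$ behaves like an
atomic monomial: no rounding occurs when these hyperlogarithms are taken.

\begin{lemma}\label{lem-exact}
Let $z\in I_k$, let $j\in\NN$, and let $\gamma<\omega^k$ with
$\omega^j\mid\gamma$.
\begin{enumerate}[\rm a)]
\item If $j<k$, then $A_j(z_{\gamma+\omega^j})=z_\gamma$. If moreover
$j\geqslant1$, then
$A_j(z_{\gamma+\omega^j}-n)=z_{\gamma+\omega^{j-1}n}$ for all $n\in\NN$.
\item If $j\leqslant k$ and $\gamma\leqslant\eta<\gamma+\omega^j$, then
$z_\eta\approx_jz_\gamma$.
\item We have $z_\lambda\prec z_\eta$ whenever $\eta<\lambda<\omega^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \textbf{FE}, we have $I_{i+1}\subseteq I_i$ and
\begin{equation}\label{eq-shift}
 \Lambda_i^nA_{i+1}(x)=A_{i+1}(x-n)\qquad(x\in N^{\pin},\ n\in\NN).
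\end{equation}
In particular, $\Lambda_i$ maps $I_{i+1}$ into itself. The element $z_\gamma$
is obtained from $z$ by applying maps $\Lambda_i$ with $j\leqslant i<k$, in
decreasing order of $i$. If $j<k$, it follows that
$z_\gamma\in I_{j+1}\subseteq I_j$. Since
$z_{\gamma+\omega^j}=\Lambda_jz_\gamma$, this and~(\ref{eq-shift}) give a).
Part b) follows from Lemma~\ref{lem-log}\,c).

For c), let $j$ be the largest exponent at which the Cantor normal forms of
$\eta$ and $\lambda$ differ. Let $\gamma\leqslant\eta$ be largest with
$\omega^j\mid\gamma$. Then $z_\lambda$ is obtained from $\Lambda_jz_\gamma$ by
applying further hyperlogarithms. Hence
$z_\lambda\leqslant\Lambda_jz_\gamma\prec z_\eta$, by b) and
Lemma~\ref{lem-log}\,d).
\end{proof}

\section{Hyperexponential extensions}\label{sec-frame}

\subsection{Frames}

Compatible isomorphisms respect hyperlogarithms only up to finite errors. We
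want them to commute exactly with the functions $A_k$ on a suitable ring of
integers. The following definition keeps track of the arguments for which this
has been achieved.

A \emph{frame} is a pair $(\sigma,S)$, where $\sigma:H\to H'$ is compatible and
$S$ is a subring of $H$ that contains the real algebraic numbers. We associate
to it the ring
\[ R=\{r\in S\cap N:\sigma r\in N'\} \]
and the sets
\begin{align*}
 V_0&=\{e\in R:(2^e)^q\in S\text{ for all }q\in\QQ,\text{ and }
 \sigma(2^e)=2^{\sigma e}\},\\
 V_k&=\{e\in R^{\pin}:A_k(e-n)\in S\text{ and }
 \sigma A_k(e-n)=A_k(\sigma e-n)\text{ for all }n\in\NN\},
\end{align*}
where $k\geqslant1$. The set $V_0$ is an additive group that contains $\ZZ$.
Frames are ordered by extension of $\sigma$ and inclusion of $S$. The sets $R$
and $V_k$ increase with the frame.

\begin{definition}
Let $W$ be a $\QQ$-linear subspace of $H$. The frame is
\emph{$W$-admissible} if
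\begin{description}
\item[F1] $(S+\cO)\cap W=\{0\}$;
\item[F2] $\Lambda_0(H^{>})\subseteq W+\QQ V_0+\cO$;
\item[F3] $\Lambda_k(H^{\pin})\subseteq(W\cup V_k)+\cO$ for all $k\geqslant1$.
\end{description}
\end{definition}

The space $W$ will contain auxiliary hyperlogarithms, whose exact position we
do not control. Axiom \textbf{F1} guarantees that we never have to apply a
function $A_k$ to them. The union of a chain of $W$-admissible frames is
$W$-admissible.

\subsection{The extension step}

\begin{proposition}\label{prop-step}
Let $(\sigma,S)$ be $W$-admissible, let $k\in\NN$, and let $g\in R^{\pin}$.
\begin{enumerate}[\rm a)]
\item Assume that $g\in\Lambda_k(H^{\pin})+\cO$. Then $g\in V_0$ if $k=0$, and
$g\in V_k+\ZZ$ if $k\geqslant1$.
\item Otherwise, put $z=A_k(g)$. Then $(z_\gamma)_{\gamma<\omega^k}$ is a ladder
over $H$, with $t_\gamma=z_\gamma>g$. The frame extends to a $W$-admissible
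frame with domain $H_1=H(z_\gamma:\gamma<\omega^k)^{\rc}\neq H$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Let $k=0$. By \textbf{F2}, we have $g\equiv w+e/n$ with $w\in W$,
$e\in V_0$ and $n\geqslant1$. As $g-e/n\in S$, axiom \textbf{F1} gives $w=0$.
So $ng-e\in N\cap\cO=\ZZ$, and $ng\in V_0$. Taking positive $n$-th roots, we
see that $g\in V_0$.

Let $k\geqslant1$. By \textbf{F3}, we have $g\equiv w$ with $w\in W\cup V_k$.
If $w\in W$, then $w=0$ by \textbf{F1}, which is impossible because $g$ is
infinite. So $w\in V_k$ and $g-w\in\ZZ$.

b) Put $z'=A_k(\sigma g)$. By assumption, $z$ is $k$-new over $H$. By
compatibility, $z'$ is $k$-new over $H'$. Lemma~\ref{lem-exact}\,b) gives
$z_\gamma\approx_kz$, so all $z_\gamma$ are $k$-new. They satisfy
$z_\gamma\succ\Lambda_kz=g$ by Lemma~\ref{lem-log}\,d).

Take $\rho=\delta=\omega^k$, $y_\gamma=z_\gamma$ and $a_\gamma=0$. Then
\textbf{L1} holds, and \textbf{L2} is Lemma~\ref{lem-exact}\,c). We choose the
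elements $w_{\gamma,j}$ as follows.
\begin{itemize}
\item If $j<k$, then $w_{\gamma,j}=z_{\mu+\omega^j}$, where
$\mu\leqslant\gamma$ is largest with $\omega^j\mid\mu$.
\item If $j=k$, then $w_{\gamma,j}=g$.
\item If $j>k$, then $z_\gamma\approx_jz\approx_jg$. We take any
$w_{\gamma,j}\in H$ with $w_{\gamma,j}\equiv\Lambda_jg$.
\end{itemize}
This gives \textbf{L3} and \textbf{L4}. The same construction applies to $z'$,
and we may use $\sigma w_{\gamma,j}$ for $j>k$, by compatibility.

Let $h\in H^{\pin}$, and choose $u\in H$ with $\Lambda_kh\equiv u$. Then $g-u$
is infinite, so
\[ z_\gamma>h\ \Longleftrightarrow\ g>u\ \Longleftrightarrow\
 \sigma g>\sigma u\ \Longleftrightarrow\ z'_\gamma>\sigma h. \]
Hence the two ladders match. Proposition~\ref{prop-ladder} yields a compatible
extension $\sigma_1$ of $\sigma$ to $H_1$ with $\sigma_1z_\gamma=z'_\gamma$.
Let $S_1$ be the ring generated by $S$ and all rational powers of the
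$z_\gamma$. We check that $(\sigma_1,S_1)$ is $W$-admissible.

An element $s\in S_1$ is a finite sum $\sum_qs_qt^q$ with $s_q\in S$. For
$w\in W$, independence over $H$ gives $s-w\succcurlyeq s_0-w$. So \textbf{F1}
is inherited from $S$.

By Lemma~\ref{lem-exact}\,a) and~(\ref{eq-shift}), applied in both $N$ and
$N'$, the element $w_{\gamma,j}$ lies in the set $V_j$ of the new frame for all
$j\leqslant k$. In view of Proposition~\ref{prop-ladder}\,b)
and~(\ref{eq-logprod}), this proves \textbf{F2}.

Finally, let $j\geqslant1$ and $f\in H_1^{\pin}$. By
Proposition~\ref{prop-ladder}\,c), the element $f$ is $\approx_j$ to an element
of $H^{\pin}$ or to some $z_\gamma$. If $j>k$, then the second case reduces to
the first, since $z_\gamma\approx_jg$. In the first case, \textbf{F3} for $f$
follows from \textbf{F3} for $H$. In the remaining case, we have
$\Lambda_jf\equiv w_{\gamma,j}\in V_j$.
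\end{proof}

\begin{corollary}\label{cor-closed}
Assume that case {\rm b)} of Proposition~\ref{prop-step} does not occur for any
$k$ and $g$. Then $A_k(g)\in R$ and $\sigma A_k(g)=A_k(\sigma g)$ for all
$k\in\NN$ and $g\in R$.
\end{corollary}

\begin{proof}
This is clear if $g$ is finite or negative. For $g\in R^{\pin}$, we use
induction on $k$. If $k=0$, then $g\in V_0$ and we are done. If $k\geqslant1$,
then $g=e+n$ with $e\in V_k$ and $n\in\ZZ$. For $n\leqslant0$, the result holds
by the definition of $V_k$. For $n>0$, apply the induction hypothesis $n$ times
to $A_k(g)=A_{k-1}^n(A_k(e))$.
\end{proof}

\section{Open induction}\label{sec-ind}

Let $M$ be an integral skeleton and let $N$ be an elementary extension of $M$.
Let $K$ be the real closure of the fraction field of $N$, and let
$F\subseteq K$ be that of $M$. By Proposition~\ref{prop-shep}, the rings $M$
and $N$ are integer parts of $F$ and $K$. It follows that
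\[ N\cap(F+\cO)=M, \]
and that the cut over $M$ of an element of $N\setminus M$ determines its cut
over~$F$. The hyperlogarithms of elements of $F$ lie in $M$, so $F$ is
logarithmic. For $t\in K^{\pin}$, we have
\begin{equation}\label{eq-new}
 t\text{ is $k$-new over }F\quad\Longleftrightarrow\quad\Lambda_kt\notin M.
\end{equation}
Indeed, $t\approx_kf\in F$ implies $\Lambda_kt\in\Lambda_kf+\ZZ$, whereas
$\Lambda_kt=m\in M$ implies $t\approx_kA_k(m)$.

\subsection{The ladder of an integer}

Let $y\in N\setminus M$. We define elements $y_\gamma\in N\setminus M$ by
recursion on $\gamma<\omega^\omega$, starting with $y_0=y$.

If $y_\gamma$ is unramified over $F$, then the recursion stops. Otherwise we
choose $a_\gamma\in F$ such that $t_\gamma=|y_\gamma-a_\gamma|$ is $0$-new,
taking $a_\gamma=0$ if possible.

Let $0<\lambda<\omega^\omega$, and assume that $t_\gamma$ is defined for all
$\gamma<\lambda$. Write $\lambda=\mu+\omega^k$ with $\omega^k\mid\mu$. If
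$t_\gamma$ is $k$-new for some $\gamma$ with $\mu\leqslant\gamma<\lambda$, then
we take the least such $\gamma$ and put
\[ y_\lambda=\Lambda_kt_\gamma. \]
This element lies outside $M$ by~(\ref{eq-new}). If there is no such $\gamma$,
then the recursion stops.

Let $\delta$ and $\rho$ be the sets of indices for which $y_\gamma$ and
$t_\gamma$ are defined, respectively. They are ordinals with
$\rho\leqslant\delta\leqslant\rho+1$.

\begin{lemma}\label{lem-block}
Let $\gamma<\rho$ be such that $t_\gamma$ is $k$-new, and let $\lambda>\gamma$
be least with $\omega^k\mid\lambda$. Then $t_\eta$ is defined and
$t_\eta\approx_kt_\gamma$ for all $\eta$ with $\gamma\leqslant\eta<\lambda$.
Moreover, $y_\lambda$ is defined and $y_\lambda\equiv\Lambda_kt_\gamma$.
\end{lemma}

\begin{proof}
We use induction on $k$. For fixed $k$, we prove the first assertion by
induction on $\eta$. Let $\gamma<\eta<\lambda$, and write $\eta=\mu+\omega^j$
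with $\omega^j\mid\mu$. Then $j<k$. Put $\zeta=\max(\mu,\gamma)<\eta$. We have
$t_\zeta\approx_kt_\gamma$, so $t_\zeta$ is $j$-new. Also, $\eta$ is the least
ordinal above $\zeta$ with $\omega^j\mid\eta$. By the lemma for $j$, the
element $y_\eta$ is defined and $y_\eta\equiv\Lambda_jt_\zeta$.
Lemma~\ref{lem-log}\,c) gives $y_\eta\approx_kt_\gamma$. In particular,
$y_\eta$ is $0$-new, so $t_\eta=y_\eta$.

It follows that $y_\lambda$ is defined. It equals $\Lambda_kt_{\gamma_0}$ for
some $\gamma_0\leqslant\gamma$ such that $t_{\gamma_0}$ is $k$-new and
$\lambda$ is the least ordinal above $\gamma_0$ with $\omega^k\mid\lambda$. The
first assertion, applied to $\gamma_0$, gives
$t_{\gamma_0}\approx_kt_\gamma$.
\end{proof}

\begin{lemma}\label{lem-match}
The family $(y_\gamma)_{\gamma<\delta}$ is a ladder over $F$. Each
$w_{\gamma,k}$ can be chosen in $M$ or among the $y_\lambda$ with
$\lambda>\gamma$. If $y'\in N\setminus M$ has the same cut over $M$ as $y$,
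then there is a ladder over $F$ with $y'_0=y'$ that matches this one along the
identity of $F$.
\end{lemma}

\begin{proof}
Property \textbf{L1} holds by construction. We prove \textbf{L2} by induction
on~$\lambda$. Write $y_\lambda=\Lambda_kt_{\gamma_0}$ as in its definition. If
$\gamma_0\leqslant\gamma<\lambda$, then $t_\gamma\approx_kt_{\gamma_0}$ by
Lemma~\ref{lem-block}, so $y_\lambda\prec t_\gamma$ by
Lemma~\ref{lem-log}\,d). If $\gamma<\gamma_0$, then~(\ref{eq-dist}) and the
induction hypothesis give
$y_\lambda\prec t_{\gamma_0}\preccurlyeq y_{\gamma_0}\prec t_\gamma$.

If $t_\gamma$ is not $k$-new, then we put
$w_{\gamma,k}=\Lambda_kt_\gamma\in M$. Otherwise we put
$w_{\gamma,k}=y_\lambda$, with $\lambda$ as in Lemma~\ref{lem-block}. This
gives \textbf{L3}. As each $t_\gamma$ is $0$-new, it also gives the first case
of \textbf{L4}.

Now run the recursion for $y'$. We show by induction that $y'_\gamma$ is
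defined exactly when $y_\gamma$ is, and that both have the same cut over $F$.
Whether $|y_\gamma-a|$ is $0$-new only depends on this cut. So we may take
$a'_\gamma=a_\gamma$, and then $t_\gamma$ and $t'_\gamma$ have the same cut.
For $m\in M^{\geqslant0}$, we have
\[ \Lambda_kt_\gamma\geqslant m\ \Longleftrightarrow\
 t_\gamma\geqslant A_k(m)\ \Longleftrightarrow\
 t'_\gamma\geqslant A_k(m)\ \Longleftrightarrow\
 \Lambda_kt'_\gamma\geqslant m. \]
Hence $\Lambda_kt_\gamma$ and $\Lambda_kt'_\gamma$ are either the same element
of $M$, or two elements of $N\setminus M$ with the same cut.
By~(\ref{eq-new}), the two recursions make the same choices at every step, and
the resulting ladders match.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th-axioms}}

\begin{proposition}\label{prop-type}
If $y,y'\in N\setminus M$ have the same cut over $M$, then they satisfy the
same quantifier-free formulas with parameters in $M$.
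\end{proposition}

\begin{proof}
Take the matching ladders from Lemma~\ref{lem-match}. By
Proposition~\ref{prop-ladder}, the identity of $F$ extends to a compatible
isomorphism $\sigma$ on $H=F(y_\gamma:\gamma<\delta)^{\rc}$ with
$\sigma y=y'$. Put
\[ S=F[y],\qquad W=\sum_{1\leqslant\gamma<\delta}\QQ y_\gamma. \]
We claim that the frame $(\sigma,S)$ is $W$-admissible. We have
$M\subseteq V_0$ and $M^{\pin}\subseteq V_k$ for $k\geqslant1$. So \textbf{F2}
follows from Proposition~\ref{prop-ladder}\,b) and~(\ref{eq-logprod}).
Similarly, \textbf{F3} follows from Proposition~\ref{prop-ladder}\,c) and our
choice of the $w_{\gamma,k}$.

For \textbf{F1}, let $s\in S$ and $w\in W\setminus\{0\}$. Then $\delta>1$, so
$t_0$ is defined and $s=\sum_ic_it_0^i$ with $c_i\in F$. By
Proposition~\ref{prop-ladder}\,a), the element $c_0-w$ is infinite, and it is
$\asymp$ to an element of $F$ or to some $t_\gamma$ with $\gamma\geqslant1$. By
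independence, $c_0-w$ and the nonzero terms $c_it_0^i$ with $i\geqslant1$ have
pairwise distinct magnitudes. Hence $s-w\succcurlyeq c_0-w$ is infinite. This
proves the claim.

By Zorn's lemma, our frame extends to a maximal $W$-admissible frame.
Corollary~\ref{cor-closed} applies to the latter. Its ring $R$ is therefore a
substructure of $N$ that contains $M$ and $y$, and its isomorphism restricts to
an embedding $R\to N$ over $M$ with $y\mapsto y'$.
\end{proof}

Let $\varphi(x)$ be a quantifier-free formula with parameters in $M$. By
Proposition~\ref{prop-type}, two elements of an elementary extension of $M$
agree on $\varphi$ as soon as they agree on all formulas $x<m$ and $x=m$ with
$m\in M$. By compactness, $\varphi$ is equivalent in $M$ to a Boolean
combination of such formulas. So it defines a finite union of intervals. As the
ordering is discrete, the set of $x\geqslant0$ at which $\varphi$ fails is
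empty or has a least element. Hence $M$ satisfies induction for $\varphi$.
Together with Lemma~\ref{lem-easy}, this proves Theorem~\ref{th-axioms} for the
full language.

For the language with $A_0,\ldots,A_k$ only, the same proofs apply. One
restricts all levels to $\{0,\ldots,k\}$ and runs the recursion of this section
on $\gamma<\omega^{k+1}$.\qed

\section{The computable model}\label{sec-comp}

\subsection{Integer parts of algebraic series}

Let $\fM$ be a divisible subgroup of $\Mo$, and let
$H=\QQ(\fM)^{\rc}\subseteq\No$. A \emph{block} of $H$ is a product $\fm u$,
where $\fm\in\fM$ is infinite and $u\in\QQ(\fn_1,\ldots,\fn_r)^{\rc}$ for
certain $\fn_i\in\fM$ with $\log\fn_i\prec\log\fm$. Blocks are purely infinite.
Indeed, $u$ lies in the real closed field $\RR[[\Delta]]$, where
$\Delta=\{\fn\in\Mo:\log\fn\prec\log\fm\}$, and all monomials in $\fm\Delta$
are infinite.

The following lemma is an explicit form of a special case of the truncation
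results in~\cite{MR93}.

\begin{lemma}\label{lem-blocks}
Every $h\in H$ is the sum of finitely many blocks and a finite element of $H$.
Consequently, $H\cap\Oz$ is an integer part of $H$, and it is additively
generated by $\ZZ$ and the blocks.
\end{lemma}

\begin{proof}
We may assume that $\fM$ has finite dimension over $\QQ$, and we use induction
on this dimension. If it is zero, then $h$ is real. Otherwise, let $\Delta$ be
the largest proper convex subgroup of $\fM$, and let $\fN$ be a complementary
$\QQ$-subspace. Then $\fN$ is archimedean, and $\log\fn\prec\log\fm$ for all
$\fn\in\Delta$ and $\fm\in\fN\setminus\{1\}$. Put
$H_\Delta=\QQ(\Delta)^{\rc}\subseteq\RR[[\Delta]]$.

Consider the sums $\sum_{\fm\in\fN}u_{\fm}\fm$ with $u_{\fm}\in H_\Delta$ that
have only finitely many nonzero terms above any given element of $\fN$. They
are well-based and form a subfield of $\No$. This field is complete for a
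valuation of rank one with value group $\fN$ and residue field $H_\Delta$. It
is thus henselian, with divisible value group and real closed residue field, so
it is real closed. As it contains $\fM$, it contains $h$.

In the expansion of $h$, the terms with $\fm\succ1$ are finitely many blocks.
The terms with $\fm\prec1$ have an infinitesimal sum. We conclude by applying
the induction hypothesis to $u_1\in H_\Delta$.
\end{proof}

\subsection{A computably enumerable theory}

A \emph{field term} is a term built from $0$, $1$, the field operations (with
$0^{-1}=0$), and symbols for the $i$-th real root of a monic polynomial of
degree $n$ as a function of its coefficients (with value $0$ if there is no
such root). In a real closed field, the values of field terms at
$a_1,\ldots,a_r$ are exactly the elements of $\QQ(a_1,\ldots,a_r)^{\rc}$.

Let $\mathcal{L}^\ast$ be the language that consists of these symbols, the
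ordering, a constant $\mathsf{x}$, and unary function symbols
$\lfloor\cdot\rfloor$, $A_k$ and $\Lambda_k$. The symbols $A_k$ and $\Lambda_k$
will stand for $a\mapsto A_k(\lfloor a\rfloor)$ and
$a\mapsto\Lambda_k\max(a,1)$. For $\gamma<\omega^\omega$, let
$\mathsf{x}_\gamma$ be the closed term obtained from $\mathsf{x}$ as in
Lemma~\ref{lem-exact}. The theory $T^\ast$ has the following axioms.
\begin{description}
\item[T1] The universe is a real closed field and $\lfloor\cdot\rfloor$ is the
floor function of an integer part $N$. The ring $N$ with the functions $A_k$ is
an integral skeleton, and all symbols have the meanings given above.
\item[T2] For all $k,n\in\NN$, we have $\mathsf{x}>n$ and
$A_k(\Lambda_k\mathsf{x})=\mathsf{x}$.
\item[T3] For each $\gamma<\omega^\omega$, each $n\geqslant1$ and each field
term $s$: if $e,d_1,\ldots,d_r\in N$ and
$e\geqslant\mathsf{x}_\gamma\,(1+|d_1|+\cdots+|d_r|)$, then
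\[ (2^e)^{1/n}\,s(2^{d_1},\ldots,2^{d_r})\in N. \]
\end{description}
This is a computably enumerable set of first-order sentences. In any model,
\textbf{T2} implies $\mathsf{x}\in I_\omega$.

We interpret $\mathcal{L}^\ast$ in $\No$, with $N=\Oz$, the
functions~(\ref{eq-Oz}) and $\mathsf{x}=\omega$. We write $\ell_\gamma$ for the
value of $\mathsf{x}_\gamma$. Let $K_\ast\subseteq\No$ be the countable set of
values of closed terms, and let $M_\ast=K_\ast\cap\Oz$.

\begin{lemma}\label{lem-model}
The structure $K_\ast$ is a model of $T^\ast$. In particular, $M_\ast$ is an
integral skeleton.
\end{lemma}

\begin{proof}
The set $K_\ast$ is a real closed subfield of $\No$ that is closed under
$\lfloor\cdot\rfloor$, $A_k$ and $\Lambda_k$. So \textbf{T1} and \textbf{T2}
follow from Propositions~\ref{prop-shep} and~\ref{prop-Oz}.

In the situation of \textbf{T3}, the number $e$ is positive infinite and
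$d_i\prec e$. Put $\Delta=\{\fn\in\Mo:\log\fn\prec e\}$. By~(\ref{eq-Oz}), the
numbers $2^{d_i}$ lie in the real closed field $\RR[[\Delta]]$, and hence so
does $s(2^{d_1},\ldots,2^{d_r})$. Moreover, $(2^e)^{1/n}$ is a real multiple of
a monomial $\fm\succ1$ with $\log\fm\asymp e$. The product is therefore purely
infinite.
\end{proof}

\begin{proposition}\label{prop-prime}
The $\mathcal{L}^\ast$-structure $K_\ast$ embeds into every model of $T^\ast$.
\end{proposition}

\begin{proof}
Let $K'$ be a model of $T^\ast$ with integer part $N'$. We apply
sections~\ref{sec-ladder} and~\ref{sec-frame} with $K=K_\ast$, $N=M_\ast$ and
$W=\{0\}$. Let $\mathcal{F}$ be the set of $\{0\}$-admissible frames of the
form $(\sigma,H)$, where $H$ is the domain of $\sigma$, such that
\begin{enumerate}[(i)]
\item $\ell_\gamma\in H$ and $\sigma\ell_\gamma=\mathsf{x}_\gamma^{K'}$ for all
$\gamma<\omega^\omega$;
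\item $H=\QQ(\fM)^{\rc}$, where $\fM=H\cap\Mo$;
\item every element of $H^{\pin}$ exceeds some $\ell_\gamma$.
\end{enumerate}

\emph{The set $\mathcal{F}$ is not empty.} The field of real algebraic numbers
has no infinite elements, so it is logarithmic and its embedding into $K'$ is
compatible. By Lemma~\ref{lem-exact} with $k=\omega$, the families
$(\ell_\gamma)$ and $(\mathsf{x}_\gamma^{K'})$ are matching ladders over this
field. Here $a_\gamma=0$ and $w_{\gamma,j}=\ell_{\mu+\omega^j}$, where
$\mu\leqslant\gamma$ is largest with $\omega^j\mid\mu$.
Proposition~\ref{prop-ladder} gives a compatible $\sigma$ on
$H=\QQ(\ell_\gamma:\gamma<\omega^\omega)^{\rc}$ that satisfies (i). We have
$w_{\gamma,j}\in V_j$ by Lemma~\ref{lem-exact}\,a). So parts b) and c) of
Proposition~\ref{prop-ladder} give \textbf{F2}, \textbf{F3} and (iii). Each
$\ell_\gamma$ is a power of $2$, hence a rational multiple of a monomial. This
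gives (ii).

\emph{A maximal frame.} The set $\mathcal{F}$ is closed under unions of chains,
so it has a maximal element $(\sigma,H)$. Suppose that case b) of
Proposition~\ref{prop-step} occurs for this frame. We obtain an admissible
extension with domain $H_1\neq H$, and it remains admissible if we replace its
ring $S_1$ by $H_1$. The new generators $z_\gamma$ are powers of $2$, so (ii)
holds for $H_1$. They exceed $g\in H^{\pin}$, so (iii) holds for $H_1$ by
Proposition~\ref{prop-ladder}\,c). This contradicts maximality. Hence
Corollary~\ref{cor-closed} applies to $(\sigma,H)$.

\emph{We have $R=H\cap\Oz$.} By Lemma~\ref{lem-blocks}, it suffices to show
that $\sigma(\fm u)\in N'$ for each block $\fm u$ of $H$. For $\fn\in\fM$, we
have $\fn=2^{\log\fn}$, so $\log\fn=\Lambda_0\fn\in\QQ V_0+\cO$ by \textbf{F2}.
Since $\log\fn\in\Oz$ and $\ZZ\subseteq V_0$, some positive integer multiple of
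$\log\fn$ lies in $V_0$. Applying this to $\fm$ and to the monomials $\fn_i$ in
the definition of a block, we may write
\[ \fm u=(2^e)^{1/n}\,s(2^{d_1},\ldots,2^{d_r}), \]
where $s$ is a field term, $e,d_1,\ldots,d_r\in V_0$, the element $e$ is
positive infinite, and $d_i\prec e$. By (iii), there is a $\gamma$ with
$e\geqslant\ell_\gamma(1+\sum_i|d_i|)$. Now apply $\sigma$. By (i), the
definition of $V_0$, and \textbf{T3} in $K'$, we get $\sigma(\fm u)\in N'$.

\emph{Conclusion.} By Lemma~\ref{lem-blocks}, the ring $R$ is an integer part
of $H$. As $\sigma R\subseteq N'$, the field $H$ is closed under
$\lfloor\cdot\rfloor$ and $\sigma$ commutes with it. The same holds for the
$A_k$, by Corollary~\ref{cor-closed}. For $h\in H^{\pin}$, we have
$\Lambda_kh\in\Oz\cap(H+\cO)=R$. Applying $\sigma$ to the inequalities that
define $\Lambda_kh$, we get $\sigma\Lambda_kh=\Lambda_k\sigma h$, and the same
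holds for finite $h\geqslant1$. Thus $H$ is an
$\mathcal{L}^\ast$-substructure of $K_\ast$ and $\sigma$ is an
$\mathcal{L}^\ast$-embedding. Since $K_\ast$ consists of the values of closed
terms, we have $H=K_\ast$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th-main}}

Let $s$ and $t$ be closed $\mathcal{L}^\ast$-terms. Exactly one of the
sentences $s<t$, $s=t$ and $t<s$ holds in $K_\ast$. By
Proposition~\ref{prop-prime}, this sentence holds in every model of $T^\ast$,
so it is provable from $T^\ast$. By Lemma~\ref{lem-model}, the other two are
not provable. A search through all proofs therefore decides which of the three
is true.

In particular, we can enumerate without repetitions the values of the closed
terms $s$ with $\lfloor s\rfloor=s$. This identifies $M_\ast$ with $\NN$ in
such a way that the ordering, the ring operations and the map
$(k,x)\mapsto A_k(x)$ are computable. The ring $M_\ast$ contains $\omega$, so
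it is nonstandard. It is a model of $\IOpen(A)$ by Lemma~\ref{lem-model} and
Theorem~\ref{th-axioms}.\qed

\section{Further consequences}\label{sec-cons}

\subsection{Axiomatizations}

\begin{corollary}
For each $k$, the theory $\IOpen(A_0,\ldots,A_k)$ is finitely axiomatizable
over $\IOpen$, and it proves the least number principle for quantifier-free
formulas.
\end{corollary}

\begin{proof}
Both statements are immediate from Theorem~\ref{th-axioms}.
\end{proof}

For $k=0$, our axioms are close to those by which
Je\v{r}\'abek~\cite{Jer24} describes exponential integer parts. We obtain an
analogue of the first half of Proposition~\ref{prop-shep} in which no analytic
property, such as Rolle's theorem, is required of the exponential.

\begin{corollary}
Let $K$ be a real closed field with an increasing isomorphism
$E:(K,+)\to(K^{>},\cdot)$ such that $E(1)=2$ and $E(x)>x$ for all $x$. Let $N$
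be an integer part of $K$ such that $N^{\geqslant0}$ is closed under $E$. Then
$N$ is a model of $\IOpen(2^x)$, where $A_0=E$ on $N^{\geqslant0}$.
\end{corollary}

\begin{proof}
Axioms \textbf{FE} and \textbf{M} are clear. For $x\in N^{>}$, we have
$E(x-1)\geqslant x$, whence $E(x)\geqslant2x$. In \textbf{L}, take
$z=\lfloor E^{-1}(y)\rfloor$. Now apply Theorem~\ref{th-axioms}.
\end{proof}

\subsection{Independence results}

Independence results of the following kind are known for exponentiation; see
for instance~\cite{Kov23}. They persist through the whole Ackermann hierarchy,
and a single computable model witnesses them.

\begin{corollary}
The theory $\IOpen(A)$ proves none of the following statements:
\begin{enumerate}[\rm a)]
\item the equation $x^2=2y^2$ has no positive solution;
\item the equation $x^3+y^3=z^3$ has no positive solution;
\item no power of $2$ is divisible by $3$.
\end{enumerate}
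\end{corollary}

\begin{proof}
The ring $M_\ast$ contains $\sqrt2\,\omega$, $\sqrt[3]{2}\,\omega$ and
$\omega/3$, and $\omega=A_0(\log\omega)$ with $\log\omega\in M_\ast$.
\end{proof}

\begin{remark}\label{rem-power}
Our method does not cover the binary power function $x^y$. For infinite $x$,
the quotient $(x+1)^x/x^x$ is infinitely close to $\mathrm{e}$, so
transcendental coefficients can no longer be avoided. We leave open whether
open induction with $x^y$ has a computable nonstandard model.
\end{remark}

\section*{Glossary}

\begin{tabular}{lll}
$A_k$ & functions of the Ackermann hierarchy & equation~(\ref{eq-rec})\\
$\cO$, $f\equiv g$ & finite elements, $f-g$ is finite
 & section~\ref{sub-fields}\\
$X^{\pin}$ & positive infinite elements of $X$ & section~\ref{sub-fields}\\
$\Oz$, $\Mo$ & omnific integers, surreal monomials & section~\ref{sec-basic}\\
$\Lambda_k$ & integer-valued inverse of $A_k$ & section~\ref{sec-skel}\\
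$f\approx_kg$ & $\Lambda_kf\equiv\Lambda_kg$ & section~\ref{sec-skel}\\
$y_\gamma$, $t_\gamma$, $w_{\gamma,k}$ & data of a ladder
 & Definition~\ref{def-ladder}\\
$I_k$, $z_\gamma$ & infinite values of $A_k$, their hyperlogarithms
 & section~\ref{sec-ladder}\\
$R$, $V_k$ & ring and sets attached to a frame & section~\ref{sec-frame}\\
$K_\ast$, $M_\ast$ & the computable field and its integer part
 & section~\ref{sec-comp}
\end{tabular}

\end{document}
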